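\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\title{Lagrangian Cobordisms in cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biran and Cornea constructed a surjection from the Lagrangian cobordism group of a symplectic manifold onto the Grothendieck group of its Fukaya category. We study this map for closed exact Lagrangian submanifolds in the cotangent bundle of an arbitrary closed manifold. We prove that every connected exact cobordism has exactly two ends and is an $h$-cobordism, with no hypothesis on its Maslov class or orientability. It follows that the cobordism group is free abelian on the Lagrangian $h$-cobordism classes of nearby Lagrangians. In each large dimension we find cotangent bundles for which its rank is arbitrarily large, although the Grothendieck group is $\IZ$. In particular, the nearby Lagrangian conjecture fails even up to cobordism with rational coefficients.
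\end{abstract}
\maketitle

\section{Introduction}
In this paper we determine the structure of the cobordism group of closed exact Lagrangian submanifolds in every cotangent bundle. We then show that this group can be far larger than the Grothendieck group of the Fukaya category.
\vspace{2mm}

A Lagrangian cobordism in a symplectic manifold $W$ is a Lagrangian submanifold of $W\times\IC$ with finitely many ends, each the product of a Lagrangian submanifold of $W$ with a ray. The notion is due to Arnold \cite{Arn}. Biran and Cornea \cite{BC1,BC2} proved that a cobordism expresses any one of its ends as an iterated cone of the others, and Bosshard \cite{Bos} proved this in Liouville manifolds. Let $\Omega^c(W)$ be the cobordism group of closed exact graded Lagrangian submanifolds of a Liouville manifold $W$, and let $\cF(W)$ be their Fukaya category over $\IF_2$. The cone decompositions give a surjection
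$$\Theta:\Omega^c(W)\longrightarrow K_0(D\cF(W)).$$
The basic question of the subject is whether this map is an isomorphism, that is, whether Floer theory is the only obstruction to cobordism.

Let $Q$ be a closed connected manifold. A closed connected exact Lagrangian submanifold of $T^*Q$ is called a \emph{nearby Lagrangian}. By theorems of Abouzaid and Kragh \cite{Abo,Kra}, each is isomorphic in the Fukaya category to a shift of the zero section, and $K_0(D\cF(T^*Q))\cong\IZ$. So $\Theta$ is an isomorphism whenever the nearby Lagrangian conjecture holds for $Q$. This is how $\Omega^c(T^*S^2)$ and $\Omega^c(T^*\mathbb T^2)$ are computed in \cite[Section 1.1]{Bos}.

The conjecture has recently been disproved \cite{OAI}. By itself this says nothing about $\Theta$. A relation in $\Omega^c(T^*Q)$ may involve any number of ends, and its cobordism is allowed to have any topology. Our first theorem shows that this freedom is never used.

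\begin{thm}\label{thmA}
Let $V\subset T^*Q\times\IC$ be a connected exact Lagrangian cobordism whose ends are nearby Lagrangians. Then $V$ has exactly two ends, and the inclusion of either end is a homotopy equivalence. In particular, the Maslov class of $V$ vanishes.
\end{thm}

We call such a cobordism a \emph{Lagrangian $h$-cobordism}. Let $\cC(Q)$ be the set of nearby Lagrangians modulo Lagrangian $h$-cobordism.

\begin{thm}\label{thmB}
For every closed connected manifold $Q$ there is an isomorphism
$$\Omega^c(T^*Q)\cong\IZ[\cC(Q)]$$
onto the free abelian group on $\cC(Q)$. It identifies $\Theta$ with the sum of the coefficients. Hence $\Theta$ is an isomorphism if and only if every nearby Lagrangian is Lagrangian $h$-cobordant to the zero section.
\end{thm}

Our last theorem answers the question about $\Theta$ in the negative.

\begin{thm}\label{thmC}
There is an integer $n_0$ with the following property. Let $Q_0$ be any closed connected manifold of dimension $n\geq n_0$, let $r\geq1$, and put
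$$Q=Q_0\,\#\,r\,(S^9\times S^{n-9}).$$
Then $T^*Q$ contains $2^r$ nearby Lagrangians, all diffeomorphic to $Q$ and including the zero section, whose classes in $\Omega^c(T^*Q)$ are linearly independent. Thus the kernel of $\Theta$ is free abelian of rank at least $2^r-1$.
\end{thm}

\subsection{Cobordism groups in examples}
\begin{itemize}
\item For $Q=S^1$, $S^2$ or $\mathbb T^2$ the set $\cC(Q)$ is a point, by \cite{Hin,DGI} in the last two cases. We recover $\Omega^c(T^*Q)\cong\IZ$.
\item For $Q=S^9\times S^{n-9}$ with $n\geq n_0$ there is a nearby Lagrangian $L\cong Q$ such that no non-zero multiple of $[L]$ is a multiple of $[Q]$. The obstruction found in \cite{OAI} lies in a finite group, but $[L]-[Q]$ has infinite order.
\item In each dimension $n\geq n_0$, the rank of $\Omega^c(T^*Q)$ is unbounded as $Q$ runs over simply connected $n$-manifolds.
\end{itemize}
We do not compute the set $\cC(Q)$ in general, and our $n_0$ is not explicit.

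\subsection{Strategy of the proofs}
For Theorem \ref{thmA} we join two copies of $V$ by very long necks. The result is a closed Legendrian submanifold $\Lambda$ of $J^1(Q\times\IR)$ with a large gap between its short and its long height differences. Using microlocal sheaves, we deduce from the gap that the homotopy fibre of $\Lambda\to Q$ has finite-dimensional homology modulo $2$. Since $\dim\Lambda=\dim Q+1$, Poincar\'e duality forces this fibre to be a homology circle. If $V$ has $m$ ends, then the necks create $m-1$ independent loops in the fibre. Hence $m=2$. Theorem \ref{thmB} follows by keeping track of gradings.

For Theorem \ref{thmC} we show that a generating function can be carried across a cobordism without changing its behaviour at infinity. We push a long finger of the trivial cobordism along $V$ by a Hamiltonian isotopy. The way back along the finger has very large action, so it can be cut out of the generating function. We apply this to a localized form of the construction in \cite{OAI}, inserted independently into each of the $r$ summands.

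\subsection{Relation to other work}
For cobordisms which are assumed to have two ends, $h$-cobordism theorems were proved by Tanaka \cite{Tan} when $Q$ is simply connected, and by Su\'arez \cite{Sua} and Barraud and Su\'arez \cite{BS} under spin hypotheses. The new content of Theorem \ref{thmA} is the bound on the number of ends. The idea of comparing Floer cohomology with a local system on $Q$ comes from the work on closed Lagrangians in \cite{FSS,Abo,Kra,Gui}. Our use of periodic coefficients and of doubled sheaves follows Guillermou \cite{Gui}.

The map $\Theta$ is an isomorphism for the two-torus \cite{Hau}. For non-compact conical Lagrangians and cobordisms in a Weinstein manifold, Bosshard \cite{Bos2} identified the cobordism group with the middle-dimensional cohomology. Theorem \ref{thmC} shows that the closed case behaves very differently.

Li \cite{Li} proved that generating families which are linear at infinity extend over exact cobordisms between Legendrian submanifolds when the formal obstructions vanish. Doubling is also used to construct generating functions in \cite{ACGK}. Proposition \ref{prop:lift} is a variant of Li's theorem for the behaviour at infinity that we need, and we prove it directly.

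Theorem \ref{thmC} uses two things from the preprint \cite{OAI}. One is a result in differential topology, based on work of Waldhausen \cite{Wal} and Rognes \cite{Rog}, which we quote as Theorem \ref{thm:OAI}. The other is the method of removing double points by an exponential rescaling, which we repeat in Proposition \ref{prop:construct}. Theorems \ref{thmA} and \ref{thmB} are independent of \cite{OAI}.

\subsection{Structure of the text}
Section \ref{sec2} fixes the definitions and gives two ways of closing up a cobordism. Theorem \ref{thmA} is proved in section \ref{sec3}. Section \ref{sec4} treats generating functions, and section \ref{sec5} contains the proofs of Theorems \ref{thmB} and \ref{thmC}. The input from \cite{OAI} is collected in the appendix.

\section{Cobordisms in Cotangent Bundles}\label{sec2}
Throughout, $Q$ is a closed connected manifold of dimension $n\geq1$. We write $(x,p)$ for points of $T^*Q$ and $(t,\tau)$ for points of $\IC=T^*\IR$. The Liouville form is $\lambda=p\,dx+\tau\,dt$. The jet space $J^1(Q\times\IR)$ has an extra coordinate $z$, called the \emph{height}, and the contact form $dz-\lambda$. Homology has coefficients in $\IF_2$ unless we say otherwise.

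\begin{thm}[\cite{Abo,Kra}]\label{thm:AK}
Let $L\subset T^*Q$ be a nearby Lagrangian. Then the Maslov class of $L$ vanishes and the projection $L\to Q$ is a homotopy equivalence. With any grading, $L$ is isomorphic in $\cF(T^*Q)$ to a shift of the zero section.
\end{thm}

\subsection{The definition of Lagrangian cobordisms}
We use the horizontal ends of \cite{BC1}.

\begin{defi}
A \emph{cobordism} is a properly embedded exact Lagrangian submanifold $V\subset T^*Q\times\IC$ with the following two properties, for some $t_-<t_+$.
\begin{itemize}
\item The part of $V$ over $\{t_-\leq t\leq t_+\}$ is compact.
\item The rest of $V$ is a finite union of products $L_i\times\gamma_i$, where the $L_i$ are nearby Lagrangians and the $\gamma_i$ are disjoint horizontal rays.
\end{itemize}
The $L_i$ are called the \emph{left} or \emph{right ends} of $V$, according to the direction of $\gamma_i$.
\end{defi}

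The rays may be replaced by other disjoint embedded curves outside a large disc. This only changes collars of $V$, so it preserves exactness and the diffeomorphism type. We call it \emph{bending} the ends. Two cobordisms with a single left and a single right end can be concatenated along a common end, and the result is exact because that end is connected. Rotation of $\IC$ by $\pi$ exchanges left and right. So being joined by such a cobordism is an equivalence relation.

\subsection{The Legendrian double}
Two points of $J^1(Q\times\IR)$ are called \emph{partners} if they have the same coordinates $x$, $t$ and $\tau$. The endpoints of a Reeb chord are partners which also have the same $p$.

\begin{defi}\label{def:gap}
A closed Legendrian submanifold $\Lambda\subset J^1(Q\times\IR)$ has a \emph{gap} if there is $C>0$ such that
\begin{itemize}
\item every Reeb chord of $\Lambda$ has length greater than $3C$, and
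\item no two partners on $\Lambda$ have a height difference in $[C,3C]$.
\end{itemize}
\end{defi}

Let $V$ be a connected cobordism with ends $L_1,\dots,L_m$, where $m\geq1$. After bending and translating we have
$$V=V_0\cup\bigcup_{i=1}^mL_i\times[0,\infty)\times\{c_i\},$$
where $V_0\subset\{t\leq0\}$ is compact and the $c_i$ are distinct. Let $DV$ be the closed manifold obtained by gluing two copies of $V_0$ along their boundary. It maps to $Q$ through the fold map $DV\to V_0$.

\begin{lem}\label{lem:double}
There is a Legendrian embedding $DV\to J^1(Q\times\IR)$ which has a gap and covers this map to $Q$ up to homotopy.
\end{lem}

\begin{proof}
Let $f$ be a primitive of $\lambda$ on $V_0$, and let $f_i$ be its restriction to the boundary component $L_i$. Fix $C>\max f-\min f$. For large $\ell$, choose a smooth function $\sigma$ on $[0,2\ell]$ with
$$\sigma(t)=t\ \text{ on }[0,\ell-1],\qquad\sigma'>0\ \text{ on }[0,\ell),\qquad\sigma(2\ell-t)=\sigma(t).$$
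Let $\Lambda$ be the union of three parts. The first is the lift $\{z=f\}$ of $V_0$. The second is its image under the map $(t,\tau)\mapsto(2\ell-t,-\tau)$, which preserves $\lambda$. The third consists of the necks
$$\big\{(y,t,\tau,z):\ y\in L_i,\ \ 0\leq t\leq2\ell,\ \ \tau=c_i\sigma'(t),\ \ z=f_i(y)+c_i\sigma(t)\big\}.$$

Consider two partners on $\Lambda$. Suppose that they lie on the same copy of $V_0$ or on the same neck. Then their heights differ by less than $C$. They are not joined by a Reeb chord, because $V_0$ and the $L_i$ are embedded. The only other possibility is that they lie on necks $i\neq j$, and then $\sigma'(t)=0$, so $t=\ell$. In this case their heights differ by at least $(\ell-1)|c_i-c_j|-C$. This exceeds $3C$ when $\ell$ is large.
\end{proof}

\subsection{Cobordisms with two ends}
A cobordism with two ends can be closed up without creating Reeb chords.

\begin{lem}\label{lem:two}
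If a connected cobordism $V$ has exactly two ends $L_0$ and $L_1$, then both inclusions $L_i\to V$ are homotopy equivalences.
\end{lem}

\begin{proof}
Bend the ends so that one is left and one is right, both at $\tau=0$. Let $V'$ be the rotation of $V$ by $\pi$. Gluing $V$ and $V'$ along both ends gives a closed connected Lagrangian submanifold $\widehat V\subset T^*(Q\times S^1)$. The class of $\lambda$ vanishes on both halves of $\widehat V$, so it is a multiple of $[dt]$. After a translation in $\tau$, the submanifold $\widehat V$ is exact. By Theorem \ref{thm:AK}, the map $\widehat V\to Q\times S^1$ is a homotopy equivalence.

Put $\Gamma=\pi_1(Q)$. The groups $\pi_1(L_i)$ map isomorphically to $\Gamma$, so they inject into $\pi_1(V)$ and $\pi_1(V')$. Thus $\pi_1(\widehat V)=\Gamma\times\IZ$ is the fundamental group of a graph of groups, and the vertex group $\pi_1(V)$ injects into it. Its image is $\Gamma$. Hence $\pi_1(V)\to\Gamma$ is an isomorphism.

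Now compare the Mayer--Vietoris sequences of $\widehat V=V\cup V'$ and of $Q\times S^1$, with coefficients in $\IZ[\Gamma]$. The five lemma shows that $V\to Q$ is an isomorphism on homology. By Whitehead's theorem it is a homotopy equivalence. So are the maps $L_i\to Q$, and the lemma follows.
\end{proof}

\section{Microlocal Sheaves and Cobordisms}\label{sec3}
\subsection{Sheaves with periodic coefficients}
We know nothing yet about the Maslov class of $V$, so we work over the commutative dg algebra
$$R=\IF_2[u^{\pm1}],\qquad\deg u=1,$$
with zero differential. Every $R$-module is free, and we call it \emph{finite} if it has finite rank. All sheaves and local systems take values in the stable $\infty$-category of $R$-modules. The microlocal theory of \cite{KS}, including its microsupport estimates, holds for these coefficients; see \cite[Section 2]{KL}.

Put $M=Q\times\IR_t\times\IR_z$. We regard $J^1(Q\times\IR)$ as the open subset of the cosphere bundle $S^*M$ formed by the covectors $dz-p\,dx-\tau\,dt$. Let $T_c$ denote translation by $c$ in $z$. We need the following three standard facts about a closed real analytic Legendrian submanifold $\Lambda\subset J^1(Q\times\IR)$.

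\smallskip\noindent
\textbf{(S1) Microsheaves} (\cite[Part 10]{Gui}, \cite{NS}). The microsheaves on $\Lambda$ form a sheaf of categories which is locally equivalent to the sheaf of categories of local systems. Its morphisms are computed by $\mu hom$. There is a global microsheaf $E$ of microlocal rank one. For any such $E$, the functor $\cL\mapsto\cL\otimes E$ is an equivalence from local systems on $\Lambda$ to microsheaves on $\Lambda$.

The existence of $E$ is the reason for our choice of $R$. Over $\IF_2$ the only obstruction is the Maslov class $\Lambda\to B\IZ=B\Pic(\IF_2)$. The map $B\IZ\to B\Pic(R)$ is null-homotopic because $R[1]\cong R$.

\smallskip\noindent
\textbf{(S2) Doubling} (\cite[Part 11]{Gui}, \cite[Section 4]{KL}). If $\Lambda$ has no Reeb chord of length at most $s$, then there is a compactly supported sheaf $\cG$ on $M$ whose microsupport at infinity is $\Lambda\cup T_s\Lambda$ and whose microlocal rank is one.

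For small $s$ this is the doubling functor applied to $E$. One then increases $s$ by a compactly supported contact isotopy, using \cite{GKS}. The sheaf $\cG$ is constructible, and its stalks are finite. Indeed, push a small ball to infinity along a generic path. The sections of $\cG$ on the ball change by finitely many microstalks and end at zero.

\smallskip\noindent
\textbf{(S3) The Sato--Sabloff sequence} (\cite[Section 4]{KL}). Let $\cG'$ and $\cG$ be compactly supported sheaves whose microsupports at infinity lie in $\Lambda$. Their stalks may have infinite rank. If $\Lambda$ has no Reeb chord of length at most $c$, then there is a fibre sequence
$$\Hom(\cG',T_{-c}\cG)\to\Hom(\cG',T_c\cG)\to\Gamma\big(\Lambda;\mu hom(\cG',\cG)\big).$$
The reference states this for small $c$. By \cite{GKS}, the first two terms do not change as long as $T_{\pm c}\Lambda$ stays disjoint from $\Lambda$.

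\subsection{Legendrians with a gap}
The next proposition is the main step towards Theorem \ref{thmA}.

\begin{prop}\label{prop:gap}
Let $\Lambda\subset J^1(Q\times\IR)$ be a closed Legendrian submanifold with a gap. Then the homotopy fibre $P$ of $\Lambda\to Q$ has finite-dimensional total homology $H_*(P;\IF_2)$.
\end{prop}

\begin{proof}
Having a gap is an open condition in the $C^1$-topology. So we may assume that $\Lambda$ is real analytic \cite[Corollary 6.25]{CE}. Let $C$ be as in Definition \ref{def:gap} and put $\Lambda'=\Lambda\cup T_{2C}\Lambda$. Height differences of partners on $\Lambda'$ have the form $d$ or $d\pm2C$, where $d$ is a height difference of partners on $\Lambda$. Therefore:
\begin{enumerate}
\item[(a)] $\Lambda'$ has no Reeb chord of length at most $C$;
\item[(b)] no two partners on $\Lambda'$ have height difference exactly $C$.
\end{enumerate}
Let $\cG$ be the sheaf given by (S2) for $s=2C$. Let $\pi:M\to Q$ be the projection, and define two sheaves on $Q$ by
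$$\cE_\pm=\pi_*\sHom(\cG,T_{\pm C}\cG).$$

\smallskip\noindent
\emph{Step 1: the sheaves $\cE_\pm$ are local systems with finite stalks.} By (a), the microsupports of $\cG$ and $T_{\pm C}\cG$ meet only in the zero section. By \cite[Proposition 5.4.14]{KS}, each covector in the microsupport of $\sHom(\cG,T_{\pm C}\cG)$ has the form
$$\zeta'(dz-p'\,dx-\tau'\,dt)-\zeta(dz-p\,dx-\tau\,dt),\qquad\zeta,\zeta'\geq0.$$
Here the first term lies over $T_{\pm C}\Lambda'$ if $\zeta'>0$, and the second lies over $\Lambda'$ if $\zeta>0$.

The map $\pi$ is proper on the support. By \cite[Proposition 5.4.4]{KS}, only covectors with vanishing $dz$- and $dt$-components contribute to the microsupport of $\cE_\pm$. For these, $\zeta=\zeta'$. If $\zeta>0$, then also $\tau=\tau'$, which gives partners on $\Lambda'$ with height difference $C$. This contradicts (b). So the microsupport of $\cE_\pm$ lies in the zero section, and $\cE_\pm$ is locally constant. Its stalks are finite because $\sHom$ and proper pushforward preserve constructibility with finite stalks.

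\smallskip\noindent
\emph{Step 2: testing against the path space.} Fix $x_0\in Q$. Let $\cL$ be the local system on $Q$ whose stalk at $x$ is the complex of $R$-chains on the space of paths from $x_0$ to $x$. It corepresents the stalk functor at $x_0$ on local systems. Put $\cG'=\pi^*\cL\otimes\cG$. By adjunction,
$$\Hom(\cG',T_{\pm C}\cG)=\Hom(\cL,\cE_\pm)=(\cE_\pm)_{x_0},$$
and these modules are finite by Step 1.

The sheaf $\cG'$ has compact support, and its microsupport at infinity lies in $\Lambda'$. By (a) and (S3), the module $\Gamma(\Lambda';\mu hom(\cG',\cG))$ is finite. So is its direct summand $\Gamma(\Lambda;\mu hom(\cG',\cG))$. Apply (S1) to the microlocalization of $\cG$ along $\Lambda$. It identifies this summand with
$$\Hom_{\mathrm{Loc}(\Lambda)}(\pi^*\cL,R)=\Hom_R\big(C_*(\Lambda;\pi^*\cL),R\big)=\Hom_R\big(C_*(P;R),R\big).$$
The module $C_*(P;R)$ is free of rank $\dim H_*(P;\IF_2)$. Since its dual is finite, this rank is finite.
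\end{proof}

\subsection{Counting the ends}
\begin{proof}[Proof of Theorem \ref{thmA}]
Let $m$ be the number of ends of $V$. A closed Lagrangian submanifold of $T^*Q\times\IC$ is displaceable, so it cannot be exact \cite{Gro}. Thus $m\geq1$. Each end represents the non-zero class in $H_n(T^*Q)$ by Theorem \ref{thm:AK}, so $m$ is even. By Lemma \ref{lem:two} and Theorem \ref{thm:AK}, it suffices to prove $m\leq2$.

Let $P$ be the homotopy fibre of $DV\to Q$. It is connected, because the fundamental group of an end surjects onto $\pi_1(Q)$. By Lemma \ref{lem:double} and Proposition \ref{prop:gap}, the group $H^*(P)$ is finite. Let $d$ be its top degree.

Choose a finite connected cover $\widetilde Q\to Q$ whose fundamental group acts trivially on $H^*(P)$. The induced cover $Y$ of $DV$ is a closed connected manifold of dimension $n+1$. The Serre spectral sequence of $P\to Y\to\widetilde Q$ shows that $H^*(Y)$ vanishes above degree $n+d$ and that
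$$H^{n+d}(Y)\cong H^n(\widetilde Q)\otimes H^d(P)\neq0.$$
Hence $d=1$ and $H^1(P)\cong\IF_2$. The exact sequence $H^1(Q)\to H^1(DV)\to H^1(P)$ now gives
\begin{equation}\label{eq:upper}
\dim H^1(DV)\leq\dim H^1(Q)+1.
\end{equation}

Next consider the Mayer--Vietoris sequence of $DV=V_0\cup V_0$. The image of $H^0(\partial V_0)\to H^1(DV)$ has dimension $m-1$, and it restricts to zero on $V_0$. The pullback of $H^1(Q)$ restricts injectively to $V_0$, since it does so to each end. Therefore
$$\dim H^1(DV)\geq\dim H^1(Q)+m-1.$$
Together with \eqref{eq:upper}, this gives $m\leq2$.
\end{proof}

\section{Generating Functions and Cobordisms}\label{sec4}
\subsection{Tame generating functions}
Let $X$ be a closed manifold. A smooth function $F(x,w)$ on $X\times\IR^N$ is a \emph{generating function} for $L\subset T^*X$ if $0$ is a regular value of $\nabla_wF$ and the map $(x,w)\mapsto(x,d_xF)$ is a diffeomorphism from $\{\nabla_wF=0\}$ onto $L$. The critical values then form a primitive of $\lambda$ on $L$. A critical point of $F(x,\cdot)$ is non-degenerate exactly when $L$ is transverse to $T_x^*X$ at the corresponding point.

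We call $F$ \emph{tame} if $|\nabla_wF|\to\infty$ as $|w|\to\infty$, uniformly in $x$. A \emph{modification} of $F$ is a function on $X\times\IR^N\times\IR^k$ which agrees outside a compact set with
$$(F\oplus q)(x,w,\xi)=F(x,w)+q(\xi),$$
where $q$ is a non-degenerate quadratic form.

The following form of Sikorav's theorem is well known. We recall Chekanov's argument \cite{Che}, in order to check the behaviour at infinity.

\begin{lem}\label{lem:sik}
Let $F$ be a tame generating function for $L\subset T^*X$, and let $\varphi$ be a compactly supported Hamiltonian diffeomorphism. Then some modification of $F$ generates $\varphi(L)$.
\end{lem}

\begin{proof}
Put $Y=X\times\IR^N$ and let $\eta$ be the momentum dual to $w$. Then $L$ is the transverse reduction of the graph $G\subset T^*Y$ of $dF$ along $\{\eta=0\}$. Let $H_s$ generate the isotopy $\varphi_s$ with $\varphi_1=\varphi$, and let $\beta(\eta)$ be a compactly supported function equal to $1$ near $0$. The flow $\widetilde\varphi_s$ of $\beta(\eta)H_s$ preserves $\eta$ and equals $\varphi_s\times\mathrm{id}$ near $\{\eta=0\}$. So $\varphi(L)$ is the transverse reduction of $\widetilde\varphi_1(G)$.

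By tameness, the flow moves only a compact part of $G$. Hence $\widetilde\varphi_1(G)-dF$ is the image of the zero section under a compactly supported Hamiltonian diffeomorphism of $T^*Y$. Regard $Y$ as an open subset of $X\times S^N$ by stereographic projection. By Sikorav's theorem \cite{Sik}, this image has a generating function $S$ on $X\times S^N\times\IR^k$ which equals a non-degenerate quadratic form $q(\xi)$ outside a compact set. Then $F+S$, with fibre variables $(w,\xi)$, generates $\varphi(L)$.

On $Y\times\IR^k$ the function $S-q$ is bounded and has bounded fibre gradient. Multiply it by a cutoff $\chi((w,\xi)/A)$, where $\chi$ has compact support and equals $1$ near $0$. Since $F\oplus q$ is tame, for large $A$ this creates no critical points and changes nothing near the existing ones.
\end{proof}

\subsection{Crossing a cobordism}
\begin{prop}\label{prop:lift}
Let $L_0,L_1\subset T^*Q$ be Lagrangian $h$-cobordant, and let $F$ be a tame generating function for $L_0$. Then some modification of $F$ generates $L_1$.
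\end{prop}

\begin{proof}
Let $V$ be the cobordism, with left end $L_0$ and right end $L_1$.

\smallskip\noindent
\emph{Step 1: reduction to a cylinder.} The product $V\times S^5$ is a Lagrangian $h$-cobordism in $T^*(Q\times S^5)$. Its Whitehead torsion vanishes because $\chi(S^5)=0$ \cite{KwS}, so it is diffeomorphic to a cylinder. The function $F$ also generates $L_0\times S^5$. A generating function for $L_1\times S^5$ restricts over $Q\times\{\mathrm{pt}\}$ to a generating function for $L_1$. We may therefore assume that $V\cong L\times\IR$, where $L=L_0$.

\smallskip\noindent
\emph{Step 2: a channel around $V$.} Bend, rescale and translate $V$ so that it lies in $\{\tau>2\}$, its ends lie at $\tau=\kappa$, and it is a product outside a compact subset of $\{0<t<1\}$. Here the rescaling is by $(t,\tau)\mapsto(ct,\tau/c)$. For small $\delta>0$ put
$$\Delta=\{|\tau-\kappa|<2\delta\}\subset\IC.$$
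Apply Weinstein's neighbourhood theorem relative to the ends and restrict to $L\times T^*\IR\subset T^*V$. This gives an embedding
$$\iota:L\times\Delta\to T^*Q\times\{\tau>2\}$$
with the following properties. It maps $L\times\{\tau=\kappa\}$ onto $V$, it maps $\{0<t<1\}$ into $\{0<t<1\}$, and $\iota^*d\lambda=d\tau\wedge dt$. Moreover,
$$\iota(y,t,\tau)=\begin{cases}(\iota_0(y),t,\tau)&\text{near }\{t\leq0\},\\(\iota_1(y),t,\tau)&\text{near }\{t\geq1\},\end{cases}$$
where $\iota_j$ parametrizes $L_j$.

Extend $\iota$ by the first formula to an embedding of $L\times U$, where
$$U=\{t<0\}\cup\{\tau<1\}\cup\Delta.$$
The domain $U$ is simply connected and $L_0$ is exact. So $\iota^*\lambda=\tau\,dt+dh$ for a function $h$ on $L\times U$. This function is bounded, since it depends only on $y$ on each of the two product regions.

Every properly embedded curve $\gamma\subset U$ now gives an exact Lagrangian submanifold $L_\gamma=\iota(L\times\gamma)$, with primitive $h+\int\tau\,dt$. The line $\gamma_0=\{\tau=0\}$ gives $L_0\times\IR$.

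\smallskip\noindent
\emph{Step 3: a long finger.} For large $\ell$, let $\gamma$ be the embedded curve in $U$ which does the following, in this order.
\begin{enumerate}
\item It follows $\gamma_0$ up to $t=-4$ and rises to $\tau=\kappa$ as a graph over $[-4,-3]$.
\item It runs along $\tau=\kappa$ up to $t=\ell$.
\item It turns inside $\Delta\cap\{\ell\leq t\leq\ell+1\}$ and returns along $\tau=\kappa-\delta$ to $t=-1$.
\item It descends inside $\{-2<t\leq-1\}$ to $\tau=0$ and runs to the right along $\gamma_0$.
\item Beyond $t=\ell+1$ it makes a bump into $\{\tau<0\}$, chosen so that $\int_\gamma\tau\,dt=0$.
\end{enumerate}
The shapes of the rise, the turn and the descent do not depend on $\ell$.

Retracting the finger gives a compactly supported isotopy from $\gamma$ to $\gamma_0$ through embedded curves in $U$. By inserting a further bump far to the left, we keep $\int\tau\,dt=0$ throughout. This gives an exact Lagrangian isotopy from $L_0\times\IR$ to $L_\gamma$, generated by a compactly supported Hamiltonian.

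Close up the $t$-line to a large circle and apply Lemma \ref{lem:sik} to $F$, regarded as a generating function for $L_0\times S^1$. We obtain a generating function $\Phi(x,t,w)$ for $L_\gamma$ which equals $F\oplus q$ outside a compact set. From now on $w$ denotes all fibre variables, and $\Phi_t=\Phi(\cdot,t,\cdot)$.

Over $Q\times[-2,2]$, the submanifold $L_\gamma$ has two parts. The first comes from (2) and coincides with $V$. The second comes from (3) and (4), and it is empty over $t=-2$. On the first part, the primitive $h+\int\tau\,dt$ is bounded independently of $\ell$. On the second part it equals
$$\kappa\ell-(\kappa-\delta)\ell+O(1)=\delta\ell+O(1).$$
The critical values of $\Phi$ differ from this primitive by a constant. So for large $\ell$ there is a number $a$ such that, over $Q\times[-2,2]$, the first part has critical values below $a$ and the second has critical values above $a$.

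\smallskip\noindent
\emph{Step 4: removing the second part.} Let $\chi$ be a cutoff equal to $1$ near $0$. Choose its support so small that $\chi(\Phi_t-a)$ vanishes near all fibrewise critical points for $t\in[-2,2]$. The vertical vector field
$$-\chi(\Phi_t-a)\,(\partial_t\Phi_t)\,\frac{\nabla_w\Phi_t}{|\nabla_w\Phi_t|^2}$$
has compact support, because $\partial_t\Phi_t$ does. Let $\psi_t$ be its flow, starting from the identity at $t=-2$. Then $\Phi_t\circ\psi_t=\Phi_{-2}$ near $\{\Phi_{-2}=a\}$, and $\psi_t$ maps $\{\Phi_{-2}\leq a\}$ onto $\{\Phi_t\leq a\}$. Hence
$$F'=\begin{cases}\Phi_2\circ\psi_2&\text{on }\{\Phi_{-2}\leq a\},\\ \Phi_{-2}&\text{on }\{\Phi_{-2}\geq a\}\end{cases}$$
is smooth. It equals $F\oplus q$ outside a compact set.

The function $F'$ has no fibrewise critical points in the second region, since the second part of $L_\gamma$ is empty over $t=-2$. In the first region it differs from $\Phi_2|_{\{\Phi_2\leq a\}}$ by a fibrewise diffeomorphism. As $V$ is the product $L_1\times\{\tau=\kappa\}$ near $t=2$, the function $F'$ generates $L_1$.
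\end{proof}

\section{Cobordism Groups}\label{sec5}
\subsection{The cobordism group of a cotangent bundle}
The bundle $T(T^*Q)$ is the complexification of the pullback of $TQ$. So the square of a local volume form on $Q$ defines a quadratic complex volume form on $T^*Q$. A \emph{grading} of a Lagrangian submanifold is a real lift of the resulting squared phase function. We give horizontal rays in $\IC$ the grading $0$. A grading of a cobordism then induces gradings of its ends.

\begin{defi}
The group $\Omega^c(T^*Q)$ is generated by the graded nearby Lagrangians. For each graded cobordism we impose the relation that the sum of its left ends equals the sum of its right ends.
\end{defi}

A grading of $L$ identifies the orientation bundle of $L$ with the pullback of the orientation bundle of $Q$. So the projection $L\to Q$ has an integer degree $\deg L$. It equals $\pm1$ by Theorem \ref{thm:AK}, and a shift of the grading changes its sign. In the same way, for a graded cobordism $V$, the proper map $V\to Q\times\IR$ has a degree. Computing it over $t\ll0$ and over $t\gg0$ shows that $\deg$ respects the relations.

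The degree of $L$ is the Euler characteristic of its Floer cohomology with a suitably graded cotangent fibre. Thus, by Theorem \ref{thm:AK}, it identifies $K_0(D\cF(T^*Q))$ with $\IZ$ and $\Theta$ with $\deg$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Write $\langle L\rangle\in\cC(Q)$ for the class of $L$. We claim that
$$[L]\longmapsto\deg(L)\,\langle L\rangle$$
defines a homomorphism $\Omega^c(T^*Q)\to\IZ[\cC(Q)]$. The relation of a cobordism is the sum of the relations of its components, so consider a connected graded cobordism. By Theorem \ref{thmA} it has two ends, and they have the same class in $\cC(Q)$. Since $\deg$ respects the relation, so does our map.

The inverse is $\langle L\rangle\mapsto\deg(L)\,[L]$. This does not depend on the grading of $L$, because the product of $L$ with a U-turn gives $[L[1]]=-[L]$. It does not depend on the representative $L$ either. Indeed, a Lagrangian $h$-cobordism has vanishing Maslov class, so it can be graded, and then its two ends have equal classes and equal degrees.

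Under this isomorphism, $\deg$ is the sum of the coefficients.
\end{proof}

\begin{rem}
The same proof shows that the group defined without gradings is $\IF_2[\cC(Q)]$. Suppose instead that Lagrangians and cobordisms carry further data, such as the primitives and Pin structures of \cite{Bos}. Forgetting these data gives a homomorphism to $\Omega^c(T^*Q)$. So the linear independence in Theorem \ref{thmC} holds in those groups as well.
\end{rem}

\subsection{Independent nearby Lagrangians}
Let $N=n-8$ be large, and let $g_b$, for $b\in\IR^9$, be the family of functions on $\IR^N$ given by Lemma \ref{lem:family}. It is homogeneous of degree two, has no critical points outside the origin, and equals a standard quadratic form $q_0$ for $|b|\geq\frac12$. By homogeneity there are constants $c,c'>0$ with
\begin{equation}\label{eq:bounds}
|\nabla g_b(w)|\geq c|w|\qquad\text{and}\qquad|\nabla\partial_{b_1}g_b(w)|\leq c'|w|,
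\end{equation}
where $\nabla$ is the gradient in $w$. Let $\beta(w)$ vanish near $0$ and equal $1$ for $|w|\geq1$. Then $G_b=q_0+\beta\,(g_b-q_0)$ is smooth everywhere.

Fix $K>c'/c$. Then fix $A$ such that $Ae^{-K}>|\nabla G_b(w)|$ for all $b$ and all $|w|\leq1$. Let $\rho(b)$ be a smooth function supported in $\{|b|<2\}$ which equals $Ae^{Kb_1}$ for $|b|\leq1$.

Write $S^9=\IR^9\cup\{\infty\}$ and fix $v_0\in S^{N-1}$. We form $Q=Q_0\,\#\,r\,(S^9\times S^{N-1})$ in such a way that the $j$-th summand still contains the sets
$$Z_j=\{|b|\leq2\}\times S^{N-1}\qquad\text{and}\qquad S_j=S^9\times\{v_0\}.$$
For a subset $I\subset\{1,\dots,r\}$, define $F_I:Q\times\IR^N\to\IR$ by
$$F_I=\begin{cases}G_b(w)-\rho(b)\langle v,w\rangle&\text{over }(b,v)\in Z_j\text{ with }j\in I,\\ q_0(w)&\text{elsewhere.}\end{cases}$$

\begin{prop}\label{prop:construct}
The function $F_I$ is a tame generating function for a nearby Lagrangian $L_I$. This Lagrangian is diffeomorphic to $Q$, and it equals the zero section outside $\bigcup_{j\in I}Z_j$.
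\end{prop}

\begin{proof}
Tameness follows from \eqref{eq:bounds}. Outside the sets $\{|b|\leq\frac12\}\subset Z_j$, the function $F_I$ is the sum of $q_0$ and a linear function of $w$. There it has one non-degenerate critical point in each fibre and generates a graph. It remains to study the region $|b|<1$ of $Z_j$, for $j\in I$.

By the choice of $A$, critical points in this region have $|w|>1$. They are the solutions of
\begin{equation}\label{eq:crit}
\nabla g_b(w)=\rho(b)\,v.
\end{equation}
This equation is regular. Varying $v$ produces all of $v^\perp$, and the radial variation of $w$ produces $\nabla g_b(w)=\rho(b)v$.

For each $b$, every ray in $\IR^N$ contains exactly one point with $|\nabla g_b(w)|=\rho(b)$. So $(b,w/|w|)$ identifies the critical set with $\{|b|<1\}\times S^{N-1}$. For $|b|>\frac12$, the vectors $w/|w|$ and $v$ differ by the fixed linear isometry $\frac12\nabla q_0$. Hence the whole critical set is diffeomorphic to $Q$.

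The critical set is immersed in $T^*Q$ as an exact Lagrangian. To see that the immersion is injective, let $w$ and $w'$ be solutions of \eqref{eq:crit} over $(b,v)$ with the same image. Equality of the $v$-derivatives of $F_I$ gives $w-w'=\mu v$ for some $\mu\in\IR$. Equality of the $b_1$-derivatives then gives
$$\partial_{b_1}g_b(w)-\partial_{b_1}g_b(w')=K\rho(b)\,\mu.$$
By \eqref{eq:bounds}, both points lie in the ball of radius $\rho(b)/c$. So the left side has absolute value at most $(c'/c)\rho(b)|\mu|$. Since $K>c'/c$, we get $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The Lagrangian $L_\emptyset$ is the zero section. By Theorem \ref{thmB}, it suffices to show that the classes $\langle L_I\rangle\in\cC(Q)$ are pairwise distinct.

Suppose that $\langle L_I\rangle=\langle L_J\rangle$ with $I\neq J$. We may assume that there is $j\in I\setminus J$. By Proposition \ref{prop:lift}, the Lagrangian $L_J$ has a generating function $F'$ which equals $F_I\oplus q$ outside a compact set.

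Restrict $F'$ to the sphere $S_j$. This gives a smooth family of functions $f_b$, for $b\in S^9$. Since $j\in I$, the gradient of $f_b$ differs from that of $g_b\oplus q$ by a bounded amount. Since $j\notin J$, the Lagrangian $L_J$ is the zero section over a neighbourhood of $S_j$. So each $f_b$ has exactly one critical point, and it is non-degenerate. This contradicts Lemma \ref{lem:family}.
\end{proof}

\appendix
\section{Tubes and families with one critical point}
A \emph{cone function} on $\IR^N$ is a $C^1$-function which is positively homogeneous of degree two and has no critical point outside the origin. In the space of cone functions on $\IR^{k+l}$, let $\cT_{k,l}$ be the path component of the standard quadratic form with $k$ negative and $l$ positive squares. Adding squares defines stabilization maps. Their homotopy colimit $\cT$ is a model for Waldhausen's stable tube space \cite{Wal}. The sets $\{g\leq0\}\cap S^{k+l-1}$ are homotopy equivalent to spheres, and they define a map $\cT\to BG$ to the classifying space of stable spherical fibrations.

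\begin{thm}[{\cite[Sections 2--4]{OAI}}]\label{thm:OAI}\leavevmode
\begin{enumerate}
\item There is a non-zero class $\alpha\in\pi_9\cT$ whose image in $\pi_9BG$ is zero.
\item Let $k\geq20$, and let $f_b:\IR^{2k}\to\IR$, for $b\in S^9$, be a smooth family. Suppose that it agrees outside a fixed ball with a family $g_b\in\cT_{k,k}$ which is smooth away from the origin. Suppose that each $f_b$ has exactly one critical point, that this point is non-degenerate, and that $g$ is trivial in $[S^9,BG]$. Then $g$ is trivial in $[S^9,\cT]$.
\end{enumerate}
\end{thm}

We use this result in the following form.

\begin{lem}\label{lem:family}
For every large $N$ there is a family of cone functions $g_b$ on $\IR^N$, for $b\in S^9=\IR^9\cup\{\infty\}$, with the following properties.
\begin{enumerate}
\item The family is smooth in $(b,w)$ for $w\neq0$. It equals a standard non-degenerate quadratic form $q_0$ for $|b|\geq\frac12$.
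\item Let $q$ be a non-degenerate quadratic form, and let $f_b$ be a smooth family such that $\nabla f_b-\nabla(g_b\oplus q)$ is bounded. Then some $f_b$ has more than one critical point or has a degenerate one.
\end{enumerate}
\end{lem}

\begin{proof}
The class $\alpha$ is represented in some $\cT_{k,l}$, and hence, after adding squares, on $\IR^N$ for every large $N$. We make the representative constant for $|b|\geq\frac14$. We then smooth it by a $C^1$-small approximation which leaves it unchanged for $|b|\geq\frac12$. This gives (1).

Let $f_b$ be as in (2). Its gradient is proper and homotopic to that of a non-degenerate quadratic form, so it has a zero. Suppose that each $f_b$ has exactly one critical point and that this point is non-degenerate. Add squares to $f_b$ and to $q$, and make a fixed linear change of variables. We may then assume that $\bar g_b=g_b\oplus q$ lies in $\cT_{k,k}$ with $k\geq20$. The family $\bar g$ is still non-trivial in $\cT$ and trivial in $BG$.

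For small $\varepsilon>0$, choose a family $g'_b$ of cone functions which is smooth away from the origin and satisfies $|\nabla g'_b-\nabla\bar g_b|\leq\varepsilon|w|$. It is homotopic to $\bar g$. Let $\chi$ vanish on $[0,1]$ and equal $1$ on $[2,\infty)$. For $B\geq1$ put
$$f'_b=f_b+\chi(|w|/B)\,(g'_b-f_b).$$
We have $|g'_b-f_b|\leq\varepsilon|w|^2+O(1+|w|)$. So for $|w|\geq B$,
$$|\nabla f'_b-\nabla\bar g_b|\leq\mathrm{const}\cdot(\varepsilon|w|+1),$$
with a constant independent of $\varepsilon$ and $B$. On the other hand, $|\nabla\bar g_b|$ is bounded below by a positive multiple of $|w|$. Hence, for small $\varepsilon$ and large $B$, the function $f'_b$ has the same single non-degenerate critical point as $f_b$. It equals $g'_b$ for $|w|\geq2B$. This contradicts Theorem \ref{thm:OAI}.
\end{proof}

\end{document}
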